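# A one-page proof of the Berestycki–Pitman theorem on Gibbs fragmentations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berestycki and Pitman determined the weights for which recursive Gibbs splitting with linear selection produces a Gibbs partition at every step. They also identified the time reversal as a coalescent with affine kernel. We derive their whole theorem from one formula for the probability of a path. The product form of the weights turns out to say that the chain ends in singletons with probability one. The proof uses no generating functions, convolution identities or other external results.

## 1. The theorem

Let $[n]=\{1,\dots,n\}$, and fix positive weights $w_1=1,w_2,\dots,w_{n-1}$. For a partition $\pi$ whose blocks have fewer than $n$ elements, put

$$W(\pi)=\prod_{A\in\pi}w_{|A|}.$$

A random partition of $[n]$ into $k\ge2$ blocks is *Gibbs* if its law is proportional to $W$ on the set of $k$-block partitions. For $2\le m\le n$, let $Z_m$ be the sum of $W$ over the two-block partitions of $[m]$.

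The *fragmentation chain* $(\Pi_1,\dots,\Pi_n)$ starts from $\Pi_1=\{[n]\}$. It passes from $\Pi_{k-1}$ to $\Pi_k$ by two rules.

- **Linear selection.** One block is chosen, each block of size $m$ having probability $(m-1)/(n-k+1)$.
- **Recursive Gibbs splitting.** The chosen block, of size $m$, splits into $\{A,A'\}$ with probability $w_{|A|}w_{|A'|}/Z_m$.

The *coalescent with kernel $K$* (the discrete Marcus–Lushnikov coalescent) starts from singletons. At each step it merges a pair of blocks $\{A,A'\}$ with probability proportional to $K(|A|+|A'|)$. As in [1], we stop it at two blocks, since the last merger is forced.

**Theorem 1** (Berestycki–Pitman [1, Theorem 2]). *For each fixed $n\ge4$, the following are equivalent.*

*(i) $\Pi_k$ is Gibbs for every $2\le k\le n$.*

*(ii) There are real $b,c$, with $b+c>0$ and $2c+(n-1)b>0$, such that*

$$w_j=\prod_{i=2}^{j}(ic+jb)\qquad(2\le j<n).$$

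*(iii) $(\Pi_n,\dots,\Pi_2)$ is a coalescent with an affine kernel $K$.*

*In that case $K(m)=2c+bm$, up to a constant factor.*

The cases $k=1$ and $k=n$ of (i) are trivial. In [1] the second inequality of (ii) is imposed only when $b<0$. This is equivalent, because for $b\ge0$ it follows from the first.

## 2. Previous proofs, and what is new

Hendriks, Spouge, Eibl and Schreckenberg [3] showed that the continuous-time affine coalescent has Gibbs distributions.

The proof of Theorem 1 in [1] has four parts:

- a one-step time-reversal lemma, based on Bayes' rule;
- an induction on the number of blocks;
- the solution of a functional equation;
- an evaluation of the Bell polynomials $B_{n,k}=\sum_{|\pi|=k}W(\pi)$, by Lagrange inversion and polynomials of convolution type.

The implication from (iii) back to (i) is not written out there.

Granovsky and Erlihson [2] extended the characterization to a class of continuous-time models on integer partitions. Their rates do not depend on $n$, which forces $b\ge0$. They also evaluate the Bell polynomials without Lagrange inversion. They insert a Gibbs ansatz into balance equations, obtain a recursion for the weights, compute the ratios $B_{n,k}/B_{n,k+1}$, and multiply these to find $w_n=B_{n,1}$. The simplest proof of Theorem 1 that I know how to assemble from the literature is that of [1], with this evaluation replacing its fourth part.

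**What is new** is a proof in which one identity between laws of paths, equation (2) below, does the work of the first, second and fourth parts together. The functional equation is also solved more directly.

| Task | In [1] and [2] | Here |
|---|---|---|
| Gibbs marginals | one-step lemma and induction on $k$ | sum (2) |
| Time reversal | Bayes' rule at each step | put $k=n$ in (2) |
| Product formula | separate evaluation of all $B_{n,k}$ | total mass of (2) at $k=n$ |
| Functional equation, $n$ fixed | four instances combined in [1], with $n=4$ separate | one subtraction |
| Converse from (iii) | not written out in [1] | one ratio |

The proof treats a single fixed $n$ and the full parameter range, including $b<0$ and $2c+nb\le0$. It also extends to weights that depend on the block itself and not only on its size (Theorem 2). I have not seen that extension elsewhere.

**Credit for ideas.** The function $f$ below, its sum over pairs of blocks, and the use of three-block partitions come from [1]. The cancellation of weights along a path is the analogue of a formula for fragmentation trees due to McCullagh, Pitman and Winkel [4, Proposition 4]. Obtaining a product formula by reading refining sequences in both directions goes back to Pitman's proof of Cayley's formula [5], and is closely related to the multiplication of ratios in [2]. The case $m=2$ of the comparison in Step 3 is used, with $n$ varying, in [2, Proposition 1]. None of these results is assumed below.

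## 3. Proof of Theorem 1

Put

$$f(m)=\frac{(m-1)w_m}{Z_m}>0\qquad(2\le m<n).$$

We show that each of (i), (ii) and (iii) is equivalent to the existence of real $b,c$ with

$$f(m)=2c+bm\qquad(2\le m<n).\tag{A}$$

Consider a path $\pi_2,\dots,\pi_k$, where $\pi_i$ has $i$ blocks. For $i\ge3$, suppose $\pi_i$ comes from $\pi_{i-1}$ by splitting a block of size $m_i$ into $\{A,A'\}$. This step has probability

$$\frac{m_i-1}{n-i+1}\cdot\frac{w_{|A|}w_{|A'|}}{Z_{m_i}}
=\frac{f(m_i)}{n-i+1}\cdot\frac{W(\pi_i)}{W(\pi_{i-1})}.$$

Since $\mathbb P(\Pi_2=\pi_2)=W(\pi_2)/Z_n$, multiplying gives

$$\mathbb P(\Pi_2=\pi_2,\dots,\Pi_k=\pi_k)=\frac{W(\pi_k)}{Z_n}\prod_{i=3}^{k}\frac{f(m_i)}{n-i+1}.\tag{1}$$

Formula (1) and Step 1 are valid for every $n\ge2$, with empty products equal to $1$.

**Step 1: (A) implies (i) and (iii).** In a partition of $[n]$ into $i\ge3$ blocks, each block belongs to $i-1$ pairs of blocks. So under (A), whatever the partition,

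$$\sum_{\{A,A'\}}f(|A|+|A'|)=2c\binom i2+(i-1)nb=(i-1)(ic+nb).$$

The coalescent with the positive kernel $f$ therefore has transition probabilities

$$Q(\pi_i,\pi_{i-1})=\frac{f(m_i)}{(i-1)(ic+nb)}.$$

Thus (1) reads

$$\mathbb P(\Pi_2=\pi_2,\dots,\Pi_k=\pi_k)=C_k\,W(\pi_k)\,Q(\pi_k,\pi_{k-1})\cdots Q(\pi_3,\pi_2),\tag{2}$$

where

$$C_k=\frac1{Z_n}\prod_{i=3}^k\frac{(i-1)(ic+nb)}{n-i+1}.$$

Sum (2) over $\pi_2,\dots,\pi_{k-1}$, in that order. As $Q$ is stochastic, we get $\mathbb P(\Pi_k=\pi_k)=C_kW(\pi_k)$, which is (i).

The partition into singletons has probability $1$ at step $n$ and has weight $1$, so $C_n=1$. Hence (2) with $k=n$ is (iii). Written out, the equation $C_n=1$ is

$$Z_n=(n-1)\prod_{i=3}^n(ic+nb).\tag{3}$$

**Step 2: (A) is equivalent to (ii), with the same $b,c$.** Let $2\le j<n$, and suppose that $f(m)=2c+bm$ for $2\le m<j$. Then (3) applies to the chain on $[j]$ and gives

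$$w_j=\frac{f(j)Z_j}{j-1}=f(j)\prod_{i=3}^j(ic+jb).$$

The product is nonzero because $w_j>0$. Therefore

$$f(j)=2c+bj\iff w_j=\prod_{i=2}^j(ic+jb).$$

By induction on $j$, (A) is equivalent to the product formula in (ii). Under (A), the two inequalities in (ii) say that $f(2)>0$ and $f(n-1)>0$, so they hold.

**Step 3: each of (i) and (iii) implies (A).** Let $\pi$ have three blocks, and let $\sigma$ be obtained by merging two of them into a block of size $m$. By (1),

$$\mathbb P(\Pi_2=\sigma,\ \Pi_3=\pi)=\frac{W(\pi)\,f(m)}{(n-2)Z_n}.\tag{4}$$

We use two kinds of $\pi$.

| Block sizes of $\pi$ | Sizes formed by the three mergers | Range |
|---|---|---|
| $1,\ m-1,\ n-m$ | $m,\ n-m+1,\ n-1$ | $2\le m\le n-1$ |
| $2,\ m-1,\ n-m-1$ | $m+1,\ n-m+1,\ n-2$ | $2\le m\le n-2$ |

Assume (i). Summing (4) over $\sigma$ shows that the sum of $f$ over the three mergers is the same for all $\pi$. Subtracting the two rows gives

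$$f(m+1)-f(m)=f(n-1)-f(n-2)\qquad(2\le m\le n-2).$$

So $f$ has constant increments, which is (A).

Assume (iii) instead. Given $\Pi_3=\pi$, the three mergers have probabilities proportional to $K$. By (4), these probabilities are positive and proportional to $f$. The first row then gives

$$\frac{f(m)}{f(n-1)}=\frac{K(m)}{K(n-1)}\qquad(2\le m<n).$$

So $f$ is a nonzero multiple of the affine function $K$. This proves (A) and the last sentence of the theorem. $\blacksquare$

## 4. Complements

Nothing in this section is needed for Theorem 1.

**All parameters in (ii) occur.** Suppose $b,c$ satisfy the two inequalities. Then $2c+bm>0$ for $2\le m<n$. For $2\le i\le j<n$, the number $(i-1)(ic+jb)$ is a sum of such values, by the count of pairs in Step 1 applied to an $i$-block partition of $[j]$. So the products in (ii) are positive weights, and the theorem applies to them.

**The Bell polynomials.** Their evaluation is an input in [1], but here it is a consequence. Under (ii), for $2\le k\le n$, Step 1 gives

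$$B_{n,k}=\frac1{C_k}=\frac{C_n}{C_k}=\binom{n-1}{k-1}\prod_{i=k+1}^n(ic+nb).$$

**Weights without symmetry.** Give each nonempty proper subset $A\subset[n]$ a weight $w(A)>0$, with singletons having weight $1$. Put $W(\pi)=\prod_{A\in\pi}w(A)$, and let $Z(A)$ be the sum of $W$ over the two-block partitions of $A$. Define Gibbs partitions and the fragmentation chain as before, with $w(A)$ and $Z(A)$ in place of $w_{|A|}$ and $Z_{|A|}$.

**Theorem 2.** *Let $n\ge4$. Then $\Pi_2,\dots,\Pi_n$ are all Gibbs if and only if there are real numbers $c,b_1,\dots,b_n$ such that, for all nonempty proper subsets $A$,*

$$w(A)=\prod_{i=2}^{|A|}\bigl(ic+b(A)\bigr),\qquad\text{where } b(A)=\sum_{x\in A}b_x.$$

*In that case $(\Pi_n,\dots,\Pi_2)$ merges $A$ and $A'$ with probability proportional to $2c+b(A\cup A')$.*

*Proof.* Put $f(A)=(|A|-1)w(A)/Z(A)$ for $2\le|A|<n$, and replace (A) by the condition $f(A)=2c+b(A)$. Formula (1) and Step 1 hold with $f$ evaluated at the block being split, and with $b([n])$ in place of $nb$. Step 2 holds by induction on $|A|$, applying Step 1 to the ground set $A$. It remains to derive the new condition (A) when $\Pi_3$ is Gibbs.

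Put $g(A)=f([n]\setminus A)$ for $1\le|A|\le n-2$. By (4), $g(A)+g(B)+g(C)$ is the same for all three-block partitions $\{A,B,C\}$. Take $A$ with $1\le|A|\le n-3$ and distinct $x,y\notin A$, and let $C$ be the rest of $[n]$. Comparing $\{A\cup\{x\},\{y\},C\}$ with $\{A,\{x,y\},C\}$ gives

$$g(A\cup\{x\})-g(A)=g(\{x,y\})-g(\{y\}).$$

Taking $A$ to be a singleton shows that the right side does not depend on $y$. Call it $-b_x$.

Then $g(A)+b(A)$ is unchanged by adding or removing a point, within the range $1\le|A|\le n-2$. Since $n\ge4$, these moves connect all sets in that range, so $g(A)+b(A)$ is constant. Taking complements, $f(A)-b(A)$ is a constant, which we call $2c$. $\blacksquare$
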